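\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{The exact range of the higher Tur\'an inequalities for restricted and unrestricted integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $p_n(N,M)$ count the partitions of $n$ that fit in an $N\times M$ rectangle. We find the largest $d$ for which the Jensen polynomial $\sum_j\binom dj p_{n+j}(N,M)X^j$ has only real zeros, uniformly for $N,M\in[\delta\sqrt n,\infty]$ and $n\le NM/2$. This degree is asymptotic to $\log p_n(N,M)/\log n$. Apart from one exceptional case, it equals $\lfloor D+o(1)\rfloor$ for an explicit quantity $D$. For the ordinary partition function, it follows that the Tur\'an inequalities of degree $d$ hold from a threshold asymptotic to $\frac{6}{\pi^2}d^2\log^2d$.
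\end{abstract}

\section{Introduction}

A partition of $n$ writes $n$ as an unordered sum of positive integers, called its parts. Let $p_n$ be the number of partitions of $n$, and let $p_n(N,M)$ be the number of those with at most $M$ parts, none larger than $N$. We allow $N$ and $M$ to be infinite. The formula of Hardy and Ramanujan \cite{HR},
\[
p_n\sim\frac1{4\sqrt3\,n}\exp\Big(\pi\sqrt{2n/3}\Big),
\]
was extended to $p_n(N,\infty)$ by Szekeres \cite{Sz} and to $p_n(N,M)$ with $N,M\ge4\sqrt n$ by Jiang and Wang \cite{JW}. Melczer, Panova and Pemantle \cite{MPP} treated general $N$ and $M$ of order $\sqrt n$.

A principal use of such formulas is to describe the shape of the sequence $n\mapsto p_n(N,M)$. Sylvester \cite{Sy} showed that it is unimodal. Finer information is carried by the \emph{Jensen polynomials}
\[
J^{d,n}_{N,M}(X)=\sum_{j=0}^d\binom dj p_{n+j}(N,M)X^j .
\]
A real polynomial is \emph{hyperbolic} if all its zeros are real. Hyperbolicity of $J^{2,n}_{N,M}$ is log-concavity. For general $d$, hyperbolicity is equivalent to a system of polynomial inequalities in the coefficients, the Tur\'an inequalities of degree $d$.

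For $p_n$, let $\mathcal N(d)$ be the least positive integer such that $J^{d,n}_{\infty,\infty}$ is hyperbolic for all $n\ge\mathcal N(d)$. Nicolas \cite{Ni} and DeSalvo and Pak \cite{DP} proved that $\mathcal N(2)=25$. Chen, Jia and Wang \cite{CJW} proved that $\mathcal N(3)=94$ and conjectured that $\mathcal N(d)$ is always finite. Griffin, Ono, Rolen and Zagier \cite{GORZ} confirmed this by showing that, for fixed $d$, the rescaled polynomials converge to a Hermite polynomial. Larson and Wagner \cite{LW} made that argument effective and obtained
\[
\mathcal N(d)\le(3d)^{24d}(50d)^{3d^2},
\]
which is the best general bound we know of. On numerical grounds, it was suggested in \cite{GORZ} that the true growth is polynomial. For finite rectangles of bounded aspect ratio, Ono \cite{On} proved the inequalities of each fixed degree when $n$ lies within a bounded number of standard deviations of $NM/2$.

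Here we let $d$ grow with $n$ and locate the degree at which hyperbolicity is lost.

\subsection{Main result}

If $J^{d,n}_{N,M}$ is hyperbolic, then so is $J^{d-1,n}_{N,M}$ (see Section \ref{sec:back}). The problem is therefore to find
\[
h_n(N,M)=\sup\{d:\ J^{d,n}_{N,M}\text{ is hyperbolic}\}.
\]
Put $\alpha=N/\sqrt n$ and $\beta=M/\sqrt n$. With $\Li_2(w)=\sum_{m\ge1}w^m/m^2$, define for $\re z>0$
\[
\Phi(z)=z+\frac1z\Big(\frac{\pi^2}6+\Li_2(e^{-(\alpha+\beta)z})-\Li_2(e^{-\alpha z})-\Li_2(e^{-\beta z})\Big).
\]
Suppose that $n\le NM/2$. We check in Section \ref{sec:lemmas} that $\Phi$ has a unique minimum point $g$ on $[0,\infty)$ and continues analytically to a neighbourhood of $g$. Set
\[
K=\Phi(g),\qquad S=\Phi''(g).
\]
Then $g$ and $K$ are the functions $g(\alpha,\beta)$ and $K(\alpha,\beta)$ of \cite{JW}. Finally, let $r=(\log n)^{-1/4}$ and
\begin{equation}\label{eq:D}
D=\min_{g-r\le u\le g+r}\ \max_{0<y\le r}\ \frac{\sqrt n\,\big(\re\Phi(u+iy)-K/2\big)}{\log(2\sqrt n/y)} .
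\end{equation}

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1/2)$ there is a constant $C$ such that the following holds for all large $n$ and all $N,M\in[\delta\sqrt n,\infty]$ with $n\le NM/2$.
\begin{enumerate}
\item[(a)] We have $\lfloor D-C/\log n\rfloor\le h_n(N,M)\le D+4$.
\item[(b)] Unless $N$ and $M$ are both odd and $n>(1/2-\delta)NM$, we have
\[
\Big\lfloor D-\frac C{\log n}\Big\rfloor\le h_n(N,M)\le\Big\lfloor D+\frac C{\log n}\Big\rfloor .
\]
\end{enumerate}
Moreover, uniformly in the whole range, as $n\to\infty$,
\begin{equation}\label{eq:asym}
h_n(N,M)=\frac{K\sqrt n}{\log n+\log\log n+\log(4eS/K)+o(1)}\sim\frac{\log p_n(N,M)}{\log n}.
\end{equation}
\end{theorem}

In case (b), $h_n(N,M)$ is thus exactly $\lfloor D\rfloor$ unless $D$ is within $C/\log n$ of an integer. Taking $N=M=\infty$ determines the growth of $\mathcal N(d)$.

\begin{corollary}\label{cor:N}
As $d\to\infty$,
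\[
\mathcal N(d)=\frac6{\pi^2}\,d^2\Big(\log d+\frac32\log\log d+\log\frac{12\sqrt{2e}}{\pi^2}+o(1)\Big)^2 .
\]
\end{corollary}

For fixed $d$, the theorem extends the central window of \cite{On} to the largest possible interval.

\begin{corollary}\label{cor:box}
Fix $d\ge2$ and $R\ge1$. If $N$ and $M$ are large enough and $1/R\le N/M\le R$, then $J^{d,n}_{N,M}$ is hyperbolic for all $\mathcal N(d)\le n\le NM-d-\mathcal N(d)$. Neither endpoint can be improved.
\end{corollary}

\begin{remark}
The computations in \cite{GORZ} indicate that $\mathcal N(d)=25$, $206$, $1269$, $6917$, $35627$ for $d=2,4,8,16,32$. At these five values of $n$, formula \eqref{eq:D} with $\Phi(z)=z+\pi^2/(6z)$ gives $D\approx1.8$, $3.8$, $7.9$, $15.9$, $31.9$. No numerical data are used in the proof.
\end{remark}

\begin{remark}
Hyperbolicity is destroyed by the saddle point of the generating function near $q=-1$. That point contributes only about $\sqrt{p_n(N,M)}$ to each coefficient, but with alternating sign, so it escapes the cancellation that makes the main contribution small. Odlyzko \cite{Od} found this mechanism, with the same leading term $\frac6{\pi^2}d^2\log^2d$, for the positivity of the $d$-th difference of $p_n$. That problem concerns the single value $J^{d,n}_{\infty,\infty}(-1)$. To control all $d$ zeros we use Lemma \ref{lem:appell}, which requires a Gaussian approximation only up to a factor $e^{o(d)}$.
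\end{remark}

\begin{remark}
The exception in (b) comes from the zero that the generating function has at $q=-1$ when $N$ and $M$ are both odd. Rectangles with $\min(N,M)=o(\sqrt n)$ are not treated here.
\end{remark}

Section \ref{sec:prelim} expresses the Jensen polynomial as a contour integral and proves four lemmas. Section \ref{sec:proof} estimates the contributions of the two saddle points and compares them.

\medskip
\noindent{\bf Notation.} Throughout, $\ell=\sqrt n$. The letter $c$ denotes a positive constant that may change from line to line, and $a\asymp b$ means that $a/b$ stays between two positive constants.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background material}\label{sec:back}

The generating function of $p_n(N,M)$ is \cite[Theorem 3.1]{An}
\begin{equation}\label{eq:G}
G(q)=G(N,M;q)=\frac{\prod_{j\le N+M}(1-q^j)}{\prod_{j\le N}(1-q^j)\prod_{j\le M}(1-q^j)} .
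\end{equation}
Expanding the logarithms gives, for $\re s>0$,
\begin{equation}\label{eq:logG}
\log G(e^{-s})=\sum_{m\ge1}\frac{(1-e^{-mNs})(1-e^{-mMs})}{m(e^{ms}-1)} .
\end{equation}

It is convenient to replace the Jensen polynomial by
\[
P_d(X)=X^dJ^{d,n}_{N,M}(-1/X)=\sum_{j=0}^d(-1)^j\binom djp_{n+j}(N,M)X^{d-j}.
\]
This polynomial has degree $d$, has no negative zeros, and is hyperbolic exactly when $J^{d,n}_{N,M}$ is. Since $P_d'=dP_{d-1}$, hyperbolicity passes from $d$ to $d-1$ by Rolle's theorem.

We need two more elementary facts. First, suppose that $P_{d+1}$ is hyperbolic with zeros $X_j$, and let $a<0$. Then
\begin{equation}\label{eq:polar}
(X-a)P_d(X)-P_{d+1}(X)=\frac{P_{d+1}(X)}{d+1}\sum_j\frac{X_j-a}{X-X_j}
\end{equation}
is hyperbolic too, because the sum has nonzero imaginary part for nonreal $X$. Second, let $P$ be hyperbolic and let $a$ be real with $P(a)\ne0$. Factoring $P$ shows that $\log|P(a+it)|$ is a concave function of $t^2$. Hence
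\begin{equation}\label{eq:concave}
\log\frac{|P(a+4it)|}{|P(a)|}\le16\log\frac{|P(a+it)|}{|P(a)|}\qquad(t>0).
\end{equation}

\subsection{Setting up the calculation}\label{sec:setup}

Let $f(w)=w^{n-1}G(1/w)$. This function is analytic for $|w|>1$, and for all $w\neq0$ when $N$ and $M$ are finite. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
P_d(X)=\frac1{2\pi i}\oint f(w)(X-w)^d\,dw .
\end{equation}

Put $\Lambda(z)=\Phi(z)-z$. For $\re z>0$,
\begin{equation}\label{eq:Lambda}
\Lambda(z)=\sum_{m\ge1}\frac{(1-e^{-m\alpha z})(1-e^{-m\beta z})}{m^2z}
=\Big(\int_0^{\alpha+\beta}-\int_0^\alpha-\int_0^\beta\Big)\log(1-e^{-tz})\,dt .
\end{equation}
In particular $\Lambda>0$ on $(0,\infty)$, and
\begin{equation}\label{eq:seven}
|\Lambda(z)|\le7/|z|\qquad(\re z>0).
\end{equation}
If $\alpha$ or $\beta$ is infinite, then $\Lambda(x)\to\infty$ as $x\downarrow0$. If both are finite, write
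\begin{equation}\label{eq:split}
\log(1-e^{-tz})=\log z+\log t+\log\frac{1-e^{-tz}}{tz}.
\end{equation}
The terms $\log z$ cancel in \eqref{eq:Lambda}. So $\Lambda$ continues analytically to $|z|<2\pi/(\alpha+\beta)$, and $\Lambda'(0)=-\alpha\beta/2$.

A uniform statement can fail only along some sequence of triples $(n,N,M)$ with $n\to\infty$. We therefore work along an arbitrary such sequence with $N,M\ge\delta\ell$, and allow constants to depend on it. Let $\iota=1$ if $N$ and $M$ are both odd integers, and $\iota=0$ otherwise. After passing to a subsequence, we may assume that $\iota$ is constant and that
\[
\alpha\to\alpha_0\in[\delta,\infty],\qquad\beta\to\beta_0\in[\delta,\infty].
\]
The symbols $\Lambda_0,\Phi_0,g_0,K_0,S_0$ refer to the parameters $(\alpha_0,\beta_0)$. Then $\Lambda\to\Lambda_0$ locally uniformly on
\[
\Omega=\{\re z>0\}\cup\{|z|<1/(\alpha_0+\beta_0)\},
\]
where the disc is empty if $\alpha_0+\beta_0=\infty$.

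\subsection{Supporting lemmas}\label{sec:lemmas}

The first lemma describes $f$ near $1$ and near $-1$. For $\re z>0$, the estimate near $1$ is a weak form of \cite[Lemma 2.3]{JW}.

\begin{lemma}\label{lem:local}
On each compact subset of $\Omega$, for large $n$,
\[
f\Big(1+\frac z\ell\Big)=\ell^{-1/2}a_1(z)e^{\ell\Phi(z)},\qquad
f\Big(-1-\frac z{2\ell}\Big)=\ell^{-1/2}z^\iota a_2(z)e^{\ell\Phi(z)/2}.
\]
Here $a_1$ and $a_2$ are analytic, $|a_1|\asymp|a_2|\asymp1$, and $a_1$ is positive on the real axis.
\end{lemma}

\begin{proof}
A sum $\sum_j\phi(j/\ell)$ over an interval differs from $\ell\int\phi$ by at most $\int|\phi'|$. We apply this to the logarithms of the three products in \eqref{eq:G}, with $q=e^{-z/\ell}$.

On a compact subset of the right half-plane, apply it directly to the terms with $j>\delta\ell/2$. For the other terms use \eqref{eq:split} together with Stirling's formula in the form
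\[
\sum_{j\le m}\log\frac j\ell=\ell\int_0^{m/\ell}\log t\,dt+\frac12\log\ell+O(1)\qquad(m\asymp\ell).
\]
On the disc, use \eqref{eq:split} for all $j$; the terms $\log z$ again cancel. In both cases
\begin{equation}\label{eq:near1}
G(e^{-z/\ell})=\ell^{-1/2}\exp\big(\ell\Lambda(z)+O(1)\big).
\end{equation}

Separating even and odd $j$ in \eqref{eq:G} gives
\[
G(N,M;-q)=(1-q^{N+M})^\iota\,G\big(\lfloor N/2\rfloor,\lfloor M/2\rfloor;q^2\big)\frac{\Pi_{N+M}}{\Pi_N\Pi_M},
\qquad\Pi_m=\prod_{j\le m,\ j\text{ odd}}(1+q^j).
\]
Take $q=e^{-z/(2\ell)}$. The first factor has modulus $\asymp|z|^\iota$. By \eqref{eq:near1} with $\ell/2$ in place of $\ell$, the second is $\ell^{-1/2}\exp(\frac\ell2\Lambda(z/2)+O(1))$. For the third, compare the sums with integrals and use $1+e^{-tz/2}=(1-e^{-tz})/(1-e^{-tz/2})$. This gives $\exp(\frac\ell2\Lambda(z)-\frac\ell2\Lambda(z/2)+O(1))$.

Finally, $\ell\log(1+z/\ell)$ and $2\ell\log(1+z/(2\ell))$ both equal $z(1+O(1/\ell))$. Multiplying by $w^{n-1}$ yields the two formulas.
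\end{proof}

The second lemma controls $\Lambda_0$ on vertical lines. It takes the place of \cite[Lemma 2.5]{JW}, which requires $\alpha,\beta\ge4$. As in \cite{MPP}, we represent partitions by conditioned independent variables.

\begin{lemma}\label{lem:decay}
Let $I$ be a compact interval in $\Omega\cap[0,\infty)$. There is $c>0$ such that
\[
\re\Lambda_0(x+iy)\le\Lambda_0(x)-c\min(1,y^2)\qquad(x\in I,\ x>0,\ y\in\mathbb R).
\]
\end{lemma}

\begin{proof}
Replacing $N$ and $M$ by $\min(N,n)$ and $\min(M,n)$ does not change $\Lambda_0$, so assume $N,M\le n$. Let $q=e^{-x/\ell}$. Take independent Bernoulli variables $\xi_j$, $0\le j<N+M$, with means $\pi_j=\rho q^j/(1+\rho q^j)$, where $\rho>0$ is chosen so that $\sum\pi_j=M$. When the mean of a sum of independent Bernoulli variables is an integer, it is a most probable value \cite{Da}. Thus $\mathbb P(\sum\xi_j=M)\ge1/(2n+1)$.

By the $q$-binomial theorem, the coefficient of $\rho^M$ in $\prod_j(1+\rho q^j)$ is $q^{M(M-1)/2}G(q)$. Fourier inversion in $\sum\xi_j$ therefore gives
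\begin{align}
\frac{|G(qe^{-i\theta})|}{G(q)}
&=\frac{\big|\mathbb E\big[e^{-i\theta\sum j\xi_j};\ \sum\xi_j=M\big]\big|}{\mathbb P(\sum\xi_j=M)}\nonumber\\
&\le(2n+1)\max_{t\in\mathbb R}\exp\Big(-\sum_j\pi_j(1-\pi_j)\big(1-\cos(t-j\theta)\big)\Big).\label{eq:bern}
\end{align}

Either $\alpha_0+\beta_0<\infty$ or $\min I>0$. In both cases $\Sigma=\sum_{j<N+M}q^j$ is $O(\ell)$, uniformly in $x\in I$. We also have
\[
M=\sum\pi_j\le\rho\Sigma,\qquad N=\sum(1-\pi_j)\le\Sigma/(\rho q^{N+M-1}).
\]
So the first of the numbers $\rho q^j$ is bounded below and the last is bounded above. Since $q=e^{-O(1/\ell)}$, there are $\lfloor\delta\ell\rfloor$ consecutive indices on which $\rho q^j\asymp1$, and hence $\pi_j(1-\pi_j)\ge c$.

Take $\theta=y/\ell$ with $y\neq0$. Summing a geometric series shows that the sum of $1-\cos(t-j\theta)$ over these indices is at least
\[
\delta\ell\Big(1-\Big|\frac{\sin(\delta y/2)}{\delta y/2}\Big|-o(1)\Big).
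\]
Now take logarithms in \eqref{eq:bern}, divide by $\ell$ and use \eqref{eq:near1}.
\end{proof}

Letting $y\to0$ gives $\Lambda_0''\ge2c$ on $I$. Every pair in $[\delta,\infty]^2$ can occur as $(\alpha_0,\beta_0)$, so $\Lambda$ is strictly convex on $(0,\infty)$ for all parameters. It tends to $0$ at infinity, so it is also decreasing.

From now on we assume $n\le NM/2$, that is, $\alpha\beta\ge2$. By the behaviour of $\Lambda$ at $0$ found in Section \ref{sec:setup}, $\Phi'$ has exactly one zero $g\ge0$, and $g=0$ only if $\alpha\beta=2$. Moreover $g_0\in\Omega$ and
\[
g\to g_0,\qquad K\to K_0>0,\qquad S\to S_0>0 .
\]
In particular, \eqref{eq:D} is well defined for large $n$.

We use the saddle point method in the following standard form.

\begin{lemma}\label{lem:laplace}
Let $\gamma$ be a vertical segment, oriented upwards. Let $\phi_n$ and $b_n$ be analytic on a fixed neighbourhood of $\gamma$, with $\phi_n\to\phi$ uniformly and $b_n$ uniformly bounded. Suppose that $\re\phi$ attains its maximum on $\gamma$ only at an interior point $v_0$, where $\phi'(v_0)=0$ and $\phi''(v_0)>0$. Then $\phi_n$ has a critical point $v_n\to v_0$, and for any $\lambda_n\to\infty$,
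\[
\frac1{2\pi i}\int_\gamma b_n(v)e^{\lambda_n\phi_n(v)}\,dv=\frac{e^{\lambda_n\phi_n(v_n)}}{\sqrt{2\pi\lambda_n\phi''(v_0)}}\big(b_n(v_0)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Hurwitz's theorem provides $v_n$. Translate $\gamma$ by $v_n-v_0$. The two joining segments, and the part outside a small fixed neighbourhood of $v_n$, contribute exponentially less than $|e^{\lambda_n\phi_n(v_n)}|$. Inside that neighbourhood, $\re(\phi_n(v_n+it)-\phi_n(v_n))\le-ct^2$. Substitute $t=s/\sqrt{\lambda_n}$ and apply dominated convergence.
\end{proof}

The last lemma is our criterion for real zeros. When $F(\zeta)=e^{-d\zeta^2/2}$, the polynomials $A_k$ below are rescaled Hermite polynomials. The proof shows that two classical tools for orthogonal polynomials, Sturm sequences and the Christoffel--Darboux identity, survive a perturbation of $F$ by a factor as large as $e^{\varepsilon d}$.

\begin{lemma}\label{lem:appell}
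Let $d\ge1$ be an integer and $0<\varepsilon\le1/4$. Let $F$ be a real power series with $F(0)=1$ and
\[
\frac{F'(\zeta)}{d\,F(\zeta)}=-\zeta+\sum_{j\ge0}e_j\zeta^j,\qquad\sum_{j\ge0}8^j|e_j|\le\varepsilon .
\]
Define monic polynomials $A_k$ by $e^{dx\zeta}F(\zeta)=\sum_{k\ge0}A_k(x)(d\zeta)^k/k!$. Then $A_{d+1}$ has $d+1$ distinct zeros in $[-3,3]$, and $A_d$ alternates in sign on them. At each of these zeros $x$,
\begin{equation}\label{eq:height}
\log|A_d(x)|\ge d\Big(-\frac12+\frac{x^2}{24}-9\varepsilon\Big)-\frac12\log d-10 .
\end{equation}
\end{lemma}

\begin{proof}
Put $b_k=d^kA_k/k!$, and $b_k=0$ for $k<0$. Differentiating the generating function in $x$ gives $b_k'=d\,b_{k-1}$. Differentiating it in $\zeta$ gives
\begin{equation}\label{eq:rec}
\frac{k+1}d\,b_{k+1}=xb_k-b_{k-1}+\sum_{j\ge0}e_jb_{k-j}.
\end{equation}
In terms of $\varphi_k=(k!/d^k)^{1/2}b_k$ and $\omega_k=(k/d)^{1/2}$, this reads
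\begin{equation}\label{eq:rec2}
\omega_{k+1}\varphi_{k+1}=x\varphi_k-\omega_k\varphi_{k-1}+\sum_{j=0}^ke_j\,\omega_k\omega_{k-1}\cdots\omega_{k-j+1}\,\varphi_{k-j}.
\end{equation}
Let $\boldsymbol\varphi=(\varphi_0,\dots,\varphi_d)^{\mathsf T}$. The equations \eqref{eq:rec2} for $0\le k\le d$ say that
\begin{equation}\label{eq:matrix}
x\boldsymbol\varphi=(T-E)\boldsymbol\varphi+(0,\dots,0,\omega_{d+1}\varphi_{d+1})^{\mathsf T},
\end{equation}
where $T$ is real, symmetric and tridiagonal, and $E$ is lower triangular. Since $\omega_k\le1$ for $k\le d$, the operator norms satisfy $\|T\|\le2$ and $\|E\|\le\sum|e_j|\le\varepsilon$. For $1\le k\le d+1$, a zero of $b_k$ is an eigenvalue of the leading $k\times k$ block of $T-E$. It therefore has modulus less than $3$.

\emph{Step 1. A backward bound.} Fix $x\in[-3,3]$ and put $m_k=\max(|b_k(x)|,|b_{k+1}(x)|)$. We claim that
\begin{equation}\label{eq:back}
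m_{k-1}\le8m_k\qquad(k\le d).
\end{equation}
This is clear for $k\le0$. Let $1\le k\le d$, and suppose that it holds for all smaller indices. Then $|b_{k-j}|\le8^jm_{k-1}$ for every $j\ge0$, so
\begin{equation}\label{eq:err}
\Big|\sum_{j\ge0}e_jb_{k-j}\Big|\le\varepsilon m_{k-1}.
\end{equation}
Solving \eqref{eq:rec} for $b_{k-1}$ gives $m_{k-1}\le5m_k+\varepsilon m_{k-1}$, which proves \eqref{eq:back}. Since $b_0=1$, it follows that $m_k>0$ for $0\le k\le d$.

\emph{Step 2. Real zeros.} Let $x$ be a real zero of $b_k$, where $1\le k\le d$. Then $m_{k-1}=|b_{k-1}(x)|>0$. By \eqref{eq:rec} and \eqref{eq:err}, $b_{k+1}(x)$ and $b_{k-1}(x)$ have opposite signs.

Suppose that $b_k$ has $k$ distinct real zeros, strictly interlaced by those of $b_{k-1}$; this is trivial for $k=1$. Then $b_{k+1}$ alternates in sign on the zeros of $b_k$ and is negative at the largest one. Its leading coefficient is positive, so it has $k+1$ real zeros, strictly interlaced by those of $b_k$. Induction proves the first assertion.

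\emph{Step 3. The lower bound.} Let $b_{d+1}(x)=0$, so that $m_d=|b_d(x)|$. Put $\eta=\varepsilon+1/d$ and $x'=x+i\eta$. By Taylor's formula and \eqref{eq:back},
\[
|b_k(x')|\le\sum_{j\ge0}\frac{(d\eta)^j}{j!}|b_{k-j}(x)|\le e^{8d\eta}|b_d(x)|\qquad(k=d,\ d+1).
\]
Evaluate \eqref{eq:matrix} at $x'$, take the inner product with $\boldsymbol\varphi(x')$, and compare imaginary parts. The matrix $T$ drops out, and we get
\[
(\eta-\varepsilon)\|\boldsymbol\varphi(x')\|^2\le\omega_{d+1}|\varphi_{d+1}(x')\varphi_d(x')|\le2\,\frac{d!}{d^d}\,e^{16d\eta}\,b_d(x)^2 .
\]
Since $A_d=(d!/d^d)b_d$ and $d!/d^d\ge e^{-d}$, it follows that
\begin{equation}\label{eq:CD}
|A_d(x)|\ge(2d)^{-1/2}e^{-d/2-8\varepsilon d-8}\,\|\boldsymbol\varphi(x')\| .
\end{equation}

Suppose that $|x|\ge4\varepsilon$. Then $|\varphi_{k+1}(x')|\ge2|\varphi_k(x')|$ as long as $\omega_{k+1}\le|x|/4$. Indeed, by induction the right side of \eqref{eq:rec2} has modulus at least
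\[
\big(|x|-|x|/4-\varepsilon\big)|\varphi_k(x')|\ge\tfrac12|x|\,|\varphi_k(x')| .
\]
Hence $\|\boldsymbol\varphi(x')\|\ge2^{dx^2/16-1}$. If instead $|x|<4\varepsilon$, then $dx^2/16\le\varepsilon d$, while $\|\boldsymbol\varphi(x')\|\ge\varphi_0=1$. In both cases $\|\boldsymbol\varphi(x')\|\ge2^{dx^2/16-\varepsilon d-1}$. Inserting this in \eqref{eq:CD} gives \eqref{eq:height}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first choose the contour in \eqref{eq:cauchy}. Fix $r_0\in(0,1)$ so small that the disc $|z-g_0|\le2r_0$ lies in $\Omega$ and $\re\Phi_0''\ge\frac34S_0$ on it. For large $n$,
\begin{equation}\label{eq:gauss}
\re\Phi(g+iy)\le K-Sy^2/4\qquad(|y|\le r_0).
\end{equation}
Put $\lambda=\Lambda_0(g_0)>0$, so that $K_0=g_0+\lambda$. Let $Y=1+21/\lambda$ and $x_0=g_0+\eta$, where $0<\eta<\lambda/3$.

Let $\gamma$ be the segment from $g-ir_0$ to $g+ir_0$. Let $\gamma'$ consist of the polygonal path through $g+ir_0$, $x_0+ir_0$, $x_0+iY$ and its mirror image in the real axis. Fix $\eta$ so small that, for large $n$,
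\begin{equation}\label{eq:side}
\re\Phi\le K-c\quad\text{on }\gamma' .
\end{equation}
This is possible by \eqref{eq:gauss} and continuity on the horizontal parts, and by Lemma \ref{lem:decay} on the vertical parts.

Start from the circle $|w|=e^{x_0/(2\ell)}$. Near $1$ use the coordinate $w=1+z/\ell$, in which the circle is $\re z=x_0/2+O(1/\ell)$. Near $-1$ use $w=-1-z/(2\ell)$, in which it is $\re z=x_0+O(1/\ell)$. In each coordinate, replace the arc $|\im z|\le Y$ by $\gamma\cup\gamma'$ and two horizontal segments joining $x_0\pm iY$ to the circle. By \eqref{eq:seven}, the bound \eqref{eq:side} holds on these segments too. The deformation stays in the domain of $f$, because $g_0>0$ when $\alpha_0+\beta_0=\infty$.

For complex $u$ with $|u-g|\le1$, write
\[
P_d(1+u/\ell)=I_1+I_2+I_3 .
\]
Here $I_1$ and $I_2$ are the contributions of the copies of $\gamma$ near $1$ and near $-1$, and $I_3$ is the contribution of the rest.

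\subsection{Estimate of the main term $I_1$}\label{sec:I1}

In this subsection $d\asymp\ell/\log n$. Put
\[
\tau=\sqrt{\frac d{\ell S}}\asymp(\log n)^{-1/2},\qquad\psi(v)=\frac{\Phi(g+\tau v)-K}{S\tau^2}.
\]
Then $\ell\Phi(g+\tau v)=\ell K+d\psi(v)$, and $\psi(v)\to v^2/2$ locally uniformly in $\mathbb C$. Substitute $z=g+\tau v$ and $u=g+\tau x$. The path of integration becomes the segment $|v|\le r_0/\tau$ of the imaginary axis. On it, by \eqref{eq:gauss},
\begin{equation}\label{eq:tail}
\re\psi(v)\le-|v|^2/4 .
\end{equation}
For an entire function $H$, define
\[
\mathcal L[H]=\frac1{2\pi i\,Z_0}\int a_1(g+\tau v)e^{d\psi(v)}H(v)\,dv,
\]
where $Z_0$ is chosen so that $\mathcal L[1]=1$. The number $Z_0$ is real by symmetry. Lemma \ref{lem:laplace} and \eqref{eq:tail} give $Z_0\sim a_1(g)/\sqrt{2\pi d}$. With $A_k(x)=\mathcal L[(x-v)^k]$, Lemma \ref{lem:local} yields
\begin{equation}\label{eq:I1}
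I_1=\kappa\,\ell^{-2}e^{\ell K}(\tau/\ell)^dA_d(x),
\end{equation}
where $\kappa=\ell^{1/2}\tau Z_0\asymp1$ does not depend on $x$.

\medskip
\emph{Step 1. Lemma \ref{lem:appell} applies with $\varepsilon=o(1)$.} The polynomials $A_k$ correspond to $F(\zeta)=\mathcal L[e^{-d\zeta v}]$, which is entire and real on the real axis. Consider any convergent sequence $\zeta_n\to\zeta$ in the disc $|\zeta|\le20$. The phase $\psi(v)-\zeta_nv$ tends to $(v-\zeta)^2/2-\zeta^2/2$.

Fix a large $V$ and move the part $|v|\le V$ of the path to the vertical line through $\zeta$. The horizontal joining segments are negligible, and so are the tails, by \eqref{eq:tail}. Lemma \ref{lem:laplace} gives
\[
|F(\zeta_n)|=\exp\big(-\tfrac d2\re\zeta^2+o(d)\big).
\]
So for large $n$ the function $F$ has no zeros in $|\zeta|\le20$, and the harmonic functions $d^{-1}\log|F|$ converge uniformly there to $-\frac12\re\zeta^2$. Hence $F'/(dF)+\zeta\to0$ uniformly for $|\zeta|\le16$. Cauchy's estimates now give $\sum8^j|e_j|\to0$.

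\medskip
\emph{Step 2. Asymptotics near $x=0$.} The function $v\mapsto v^2/2+\log(x-v)$ has the simple critical points $(x\pm i\sqrt{4-x^2})/2$. So for $x$ in a small fixed complex disc about $0$ and for large $n$, the function $v\mapsto\psi(v)+\log(x-v)$ has critical points $v_\pm(x)$ that are analytic in $x$ and converge uniformly to these. Denote the critical values by $\chi_\pm(x)$. Then $\chi_-(\bar x)=\overline{\chi_+(x)}$ and
\begin{equation}\label{eq:chi}
\chi_\pm'(x)=\frac1{x-v_\pm(x)}\longrightarrow\frac{x\pm i\sqrt{4-x^2}}2 .
\end{equation}

Now let $x\to0$ as $n\to\infty$. On the imaginary axis, the limiting phase has real part $-|v|^2/2+\log|v|$. This attains its maximum $-1/2$ only at $v=\pm i$, where the second derivative of the phase is $2$. For a large fixed $V$, the parts $|v|<1/V$ and $|v|>V$ of the path contribute $O(e^{-d})$ to $A_d$ and $A_{d+1}$, by \eqref{eq:tail}. Lemma \ref{lem:laplace}, applied to the two remaining segments, gives
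\begin{equation}\label{eq:two}
A_k(x)=\frac1{\sqrt2}\sum_\pm\big((\mp i)^{k-d}+o(1)\big)e^{d\chi_\pm(x)}\qquad(k=d,\ d+1).
\end{equation}

\medskip
\emph{Step 3. The smallest oscillation.} For real $x$ and $y$ with $|x|\le r/\tau$ and $0<y\le r/\tau$, let
\[
U(x,y)=\re\psi(x+iy)+\log y .
\]
Note that $r/\tau\to\infty$, and that $\psi''\to1$ uniformly on this rectangle because $r\to0$. Thus $U$ is convex in $x$ and concave in $y$. It converges locally, with its derivatives, to $(x^2-y^2)/2+\log y$, so it has a critical point $(x_*,y_*)\to(0,1)$. Consequently
\begin{equation}\label{eq:Ustar}
U_*:=U(x_*,y_*)=\min_x\max_yU(x,y),\qquad U_*\to-\tfrac12 .
\end{equation}

The equations of the critical point say that $\psi'(x_*+iy_*)=i/y_*$, which means that $v_+(x_*)=x_*+iy_*$. Hence $\re\chi_\pm(x_*)=U_*$ and $\re\chi_\pm'(x_*)=0$. By \eqref{eq:chi}, $\re\chi_\pm$ is convex on a fixed real interval about $0$. It is therefore at least $U_*$ on that interval.

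We claim that, for large $n$,
\begin{equation}\label{eq:osc}
|A_d(x)|\ge e^{dU_*}\quad\text{at every zero $x$ of }A_{d+1}.
\end{equation}
If not, there is a convergent sequence of zeros at which this fails. If its limit is nonzero, then \eqref{eq:height} and $U_*\to-1/2$ give a contradiction. If its limit is $0$, put $Z=e^{d\chi_+(x)}$. By \eqref{eq:two},
\[
A_d(x)=\sqrt2\re Z+o(|Z|),\qquad0=A_{d+1}(x)=\sqrt2\im Z+o(|Z|).
\]
So $|A_d(x)|\sim\sqrt2|Z|\ge\sqrt2e^{dU_*}$, which is again a contradiction.

We also record the growth of $A_d$ above the point $x_*$. By \eqref{eq:chi} and \eqref{eq:two}, if $t\to+\infty$ and $t=o(d)$, then
\begin{equation}\label{eq:grow}
|A_d(x_*)|\le2e^{dU_*},\qquad|A_d(x_*+it/d)|=e^{dU_*+t+o(t)} .
\end{equation}

\subsection{Estimate of the terms $I_2$ and $I_3$}

In this subsection we need only $0\le d=o(\ell)$. All estimates are uniform in $|u-g|\le1$.

\medskip
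\emph{Step 1. The term $I_2$.} By Lemma \ref{lem:local},
\begin{equation}\label{eq:I2int}
|I_2|=\frac{2^d}{4\pi\ell^{3/2}}\Big|\int_\gamma z^\iota a_2(z)\Big(1+\frac{2u+z}{4\ell}\Big)^de^{\ell\Phi(z)/2}\,dz\Big| .
\end{equation}
The $d$-th power in the integrand tends to $1$ uniformly near $\gamma$. So Lemma \ref{lem:laplace} gives
\begin{equation}\label{eq:I2}
I_2=O\big(\ell^{-2}2^de^{\ell K/2}\big),\qquad\text{and}\qquad|I_2|\asymp\ell^{-2}2^de^{\ell K/2}\ \text{ if $\iota=0$ or $g_0>0$.}
\end{equation}

\medskip
\emph{Step 2. The term $I_3$.} We first show that $|f(w)|\le e^{\ell(K/2-c)}$ on the two remaining arcs of the circle. Take any sequence of points $w=e^s$ on them, with $s=x_0/(2\ell)+i\theta$ and $|\theta|\le\pi$. After division by $\ell$, the $m$-th term of \eqref{eq:logG} is at most $8/(x_0m^2)$ in modulus, so we may pass to the limit term by term. Along a subsequence, one of two cases occurs.

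In the first case, $\ell\,|\theta-2\pi j/k|\to\infty$ for every fraction $j/k$. Then every term tends to $0$, and $\ell^{-1}\log|G(1/w)|\to0$.

In the second case, $\ell(\theta-2\pi j/k)$ has a finite limit $y$ for some reduced fraction $j/k$. Only the terms with $k\mid m$ survive, and by \eqref{eq:Lambda},
\[
\ell^{-1}\log|G(1/w)|\longrightarrow\frac1k\re\Lambda_0\Big(\frac{kx_0}2+iky\Big).
\]
If $k\le2$, then $k|y|\ge Y$, and the limit is at most $\lambda/3$ by \eqref{eq:seven}. If $k\ge3$, it is at most $\lambda/3$ by Lemma \ref{lem:decay}, since $\Lambda_0$ is decreasing.

In all cases,
\[
\limsup\ell^{-1}\log|f(w)|\le\frac{g_0+\eta}2+\frac\lambda3<\frac{K_0}2,
\]
as required.

On the other parts of the contour that make up $I_3$, we use Lemma \ref{lem:local} and \eqref{eq:side}. The factor $|X-w|^d$ is at most $3^d=e^{o(\ell)}$ everywhere. On the deformed part near $1$ it is at most $\ell^{-d}e^{o(\ell)}$. Therefore
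\begin{equation}\label{eq:I3}
I_3=O\big(\ell^{-d}e^{\ell(K-c)}+e^{\ell(K/2-c)}\big).
\end{equation}

For $d=0$, Lemma \ref{lem:laplace} gives $I_1\asymp\ell^{-2}e^{\ell K}$. Together with \eqref{eq:I2} and \eqref{eq:I3}, this shows that
\begin{equation}\label{eq:logp}
\log p_n(N,M)=\ell K+O(\log n).
\end{equation}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For real $d\asymp\ell/\log n$, define
\[
\Delta(d)=\min_{g-r\le u\le g+r}\ \max_{0<y\le r}\Big\{\ell\Big(\re\Phi(u+iy)-\frac K2\Big)-d\log\frac{2\ell}y\Big\}.
\]
Since $\log(2\ell/y)\ge\log\ell$, the definition \eqref{eq:D} shows that
\begin{equation}\label{eq:sign}
\Delta(d)\ge(D-d)\log\ell\ \text{ if }d\le D,\qquad\Delta(d)\le-(d-D)\log\ell\ \text{ if }d\ge D .
\end{equation}
The proof of \eqref{eq:Ustar} does not require $d$ to be an integer, and \eqref{eq:Ustar} gives
\begin{equation}\label{eq:Delta}
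\Delta(d)=\frac{\ell K}2+dU_*-d\log\frac{2\ell}\tau=\frac12\Big(\ell K-d\log\frac{4eS\ell^3}d\Big)+o(d).
\end{equation}
For bounded $s$, put
\[
d_s=\frac{\ell K}{\log n+\log\log n+\log(4eS/K)+s}.
\]
Then \eqref{eq:Delta} reads $\Delta(d_s)=(s+o(1))d_s/2$. By \eqref{eq:sign}, $D=d_s$ for some $s=o(1)$. The same is then true of every $d=D+O(1)$, and so
\begin{equation}\label{eq:small}
\Delta(d)=o(d)\qquad\text{for }d=D+O(1).
\end{equation}
In view of \eqref{eq:logp}, this also shows that \eqref{eq:asym} follows from part (a).

Now let $d=D+O(1)$ be an integer, and set
\[
Q(x)=\frac{P_d\big(1+(g+\tau x)/\ell\big)}{\kappa\,\ell^{-2}e^{\ell K}(\tau/\ell)^de^{dU_*}} .
\]
This is a real polynomial of degree $d$, and it is hyperbolic exactly when $P_d$ is. Combine \eqref{eq:I1}, \eqref{eq:I2}, \eqref{eq:I3} and \eqref{eq:Delta}, and note that $d\log(1/\tau)=o(\ell)$. Uniformly for complex $|x|\le3$, we obtain
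\begin{equation}\label{eq:key}
Q(x)=e^{-dU_*}A_d(x)+e^{-\Delta(d)}B(x)+o(1).
\end{equation}
Here $B=O(1)$, and $|B|\asymp1$ if $\iota=0$ or $g_0>0$.

\medskip
\emph{Step 1. The lower bound in (a) and (b).} If no constant $C$ works, then there is a sequence of triples, and numbers $C_n\to\infty$ with $C_n\le\log n$, such that $P_d$ is not hyperbolic for $d=\lfloor D-C_n/\log n\rfloor$. By \eqref{eq:sign}, $\Delta(d)\to\infty$. So $Q=e^{-dU_*}A_d+o(1)$ on $[-3,3]$. By Lemma \ref{lem:appell} and \eqref{eq:osc}, $Q$ alternates in sign on the $d+1$ zeros of $A_{d+1}$. It therefore has $d$ real zeros, a contradiction.

\medskip
\emph{Step 2. The upper bound when $\iota=0$ or $g_0>0$.} Let $C_n\to\infty$ with $C_n\le\log n$, and take $d=\lfloor D+C_n/\log n\rfloor+1$. By \eqref{eq:sign} and \eqref{eq:small}, the number $t=-\Delta(d)$ satisfies $t\to\infty$ and $t=o(d)$. From \eqref{eq:key} and \eqref{eq:grow},
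\[
|Q(x_*)|\asymp e^t,\qquad\Big|Q\Big(x_*+\frac{it}{2d}\Big)\Big|\asymp e^t,\qquad\Big|Q\Big(x_*+\frac{2it}d\Big)\Big|=e^{2t+o(t)} .
\]
If $Q$ were hyperbolic, \eqref{eq:concave} would give $t+o(t)\le O(1)$. So $P_d$ is not hyperbolic for large $n$, that is, $h_n(N,M)\le\lfloor D+C_n/\log n\rfloor$.

Under the hypothesis of (b), either $\iota=0$ or $\alpha_0\beta_0>2$, and in the latter case $g_0>0$. As the sequence of triples and the numbers $C_n$ were arbitrary, this proves (b). It also proves the upper bound in (a) along every sequence with $\iota=0$ or $g_0>0$.

\medskip
\emph{Step 3. The upper bound when $\iota=1$ and $g_0=0$.} Take $d=\lceil D\rceil+3$ and $a=-1-g/\ell$. By \eqref{eq:cauchy}, the polynomial in \eqref{eq:polar} equals
\[
\frac1{2\pi i}\oint(w-a)f(w)(X-w)^d\,dw .
\]
We repeat the calculation with $(w-a)f(w)$ in place of $f(w)$. Near $1$, the extra factor is $2+O(1/\ell)$ and can be absorbed into $a_1$. Thus Section \ref{sec:I1} still applies, and so does \eqref{eq:I3}.

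Near $-1$, the factor $z$ in \eqref{eq:I2int} becomes $z(2g-z)/(2\ell)$. At $z=g+iy$ this equals $(g^2+y^2)/(2\ell)$. Substitute $y=s/\sqrt\ell$ and apply dominated convergence, using \eqref{eq:gauss}, to the terms with $g^2$ and $y^2$ separately. Both limiting Gaussian integrals are positive, so
\[
|I_2|\asymp e^{-\mu}\,\ell^{-2}2^de^{\ell K/2},\qquad\text{where}\quad e^{-\mu}=\frac{g^2+1/\ell}\ell\quad\text{and}\quad0\le\mu\le2\log\ell .
\]
Hence \eqref{eq:key} holds for the new polynomial, with $\Delta(d)+\mu$ in place of $\Delta(d)$ and with $|B|\asymp1$.

By \eqref{eq:sign} and \eqref{eq:small}, the number $t=-\Delta(d)-\mu$ is at least $\log\ell$ and is $o(d)$. As in Step 2, the new polynomial is not hyperbolic. By \eqref{eq:polar}, neither is $P_{d+1}$. So $h_n(N,M)\le d\le D+4$, which completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:N}]
For $N=M=\infty$ we have $\Phi(z)=z+\pi^2/(6z)$. Thus $g=\pi/\sqrt6$, $K=2g$, $S=2/g$ and $4eS/K=24e/\pi^2$. For fixed $s$, the quantity $d_s=d_s(n)$ is eventually increasing in $n$. For each $s>0$, \eqref{eq:asym} gives $d_s(n)\le h_n(\infty,\infty)\le d_{-s}(n)$ for large $n$. Up to an error of $1$, the number $\mathcal N(d)$ therefore lies between the large real solutions of $d_{-s}(n)=d$ and $d_s(n)=d$.

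The solution of $d_s(n)=d$ satisfies $n\sim\frac6{\pi^2}d^2\log^2d$. Substituting this into the denominator of $d_s$ gives
\[
\pi\sqrt{2n/3}=d\Big(2\log d+3\log\log d+\log\frac{288e}{\pi^4}+s+o(1)\Big).
\]
The same holds with $-s$ in place of $s$. Since $s>0$ is arbitrary, the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
If $n\le NM/2$, then $\min(N,M)\ge\sqrt{2n/R}$. By Theorem \ref{thm:main}, there is $n_1=n_1(d,R)\ge\mathcal N(d)$ such that $J^{d,n}_{N,M}$ is hyperbolic for $n_1\le n\le NM/2$. If $N,M\ge n_1+d$, then $J^{d,n}_{N,M}=J^{d,n}_{\infty,\infty}$ for all $n<n_1$. This gives hyperbolicity for $\mathcal N(d)\le n\le NM/2$, and its failure at $n=\mathcal N(d)-1$. Finally, $p_m(N,M)=p_{NM-m}(N,M)$, so $J^{d,n}_{N,M}$ is the reversal of $J^{d,NM-d-n}_{N,M}$. This gives the other half of the range.
\end{proof}

\end{document}
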